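\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\SN}{\mathcal{SN}}
\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{{\restriction}}
\newcommand{\set}[2]{\{#1 : #2\}}
\newcommand{\seq}[2]{\langle #1 : #2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\Span}{\mathrm{Span}}
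\newcommand{\bdd}{\mathfrak{b}}
\newcommand{\continuum}{\mathfrak{c}}
\newcommand{\barr}{\mathfrak{y}}
\newcommand{\nik}{\mathfrak{nik}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title{The least dimension of a normed barrelled space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in $\mathsf{ZFC}$ that the least algebraic dimension of an infinite-dimensional normed barrelled space is exactly $\mathrm{non}(\mathcal M)$. This raises Sobota's lower bound to meet the upper bound of Brian and Stuart, and settles a question of S\'anchez Ruiz and Saxon. More generally, the least dimension of a dense barrelled subspace of an infinite-dimensional Banach space $X$ with density character $\kappa$ is exactly $\mathrm{cf}[\kappa]^\omega\cdot\mathrm{non}(\mathcal M)$ if $\kappa<\aleph_\omega$, or if $X$ has a fundamental biorthogonal system, or if Shelah's Strong Hypothesis holds.

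It follows that every infinite-dimensional Banach space with density character $<\mathrm{non}(\mathcal M)$ has an infinite-dimensional separable quotient, and that every infinite Boolean algebra with the Nikodym property has size at least $\mathrm{non}(\mathcal M)$. We also construct such an algebra of size at most $\max\{\mathrm{non}(\mathcal M),\mathrm{non}(\mathcal N)\}$ whenever this cardinal is below $\aleph_\omega$.
\end{abstract}

\maketitle

\section{Introduction}

By the Banach--Steinhaus Theorem, a pointwise bounded sequence of continuous linear functionals on a Banach space is bounded in norm. The normed spaces satisfying this conclusion are exactly the \emph{barrelled} ones. Such a space need not be complete, but it cannot have countably infinite dimension. (Dimension will always mean the size of a Hamel basis.)

S\'anchez Ruiz and Saxon \cite{SSR,SSR2} showed that the least infinite dimension of a metrizable barrelled space is the unbounding number $\bdd$. They asked whether its analogue for normed spaces,
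$$\barr \,=\, \min\set{\dim(Z)}{Z\text{ is an infinite-dimensional normed barrelled space}},$$
is also one of the familiar cardinal characteristics of the continuum.

Brian and Stuart \cite{BS} proved that a Banach space with density character $\kappa$ has a barrelled subspace of dimension at most $\cf[\kappa]^\w\cdot\non(\M)$, and the subspace they construct is dense. Here $\non(\M)$ is the least size of a non-meager set of reals, and $\cf[\kappa]^\w$ is the cofinality of the countable subsets of $\kappa$ under inclusion. In particular, $\barr\le\non(\M)$. For spaces whose dual contains $c_0$ or some $\ell^p$, they also obtained the lower bound $\cov(\NN)$, the least number of Lebesgue null sets that cover $\R$. Sobota \cite{Sobota2} then removed the hypothesis on the dual, arriving at
$$\max\{\bdd,\cov(\NN)\}\,\le\,\barr\,\le\,\non(\M),$$
and he asked whether $\barr=\non(\M)$. Our first main theorem, Theorem~\ref{thm:main} below, answers this question, and with it the question of S\'anchez Ruiz and Saxon and the last question of \cite{BS}.

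\begin{maintheorem}
In every infinite-dimensional Banach space, the least dimension of an infinite-dimensional barrelled subspace is exactly $\non(\M)$. Hence $\barr=\non(\M)$.
\end{maintheorem}

The new lower bound can be strictly larger than the old one: there is a model of $\mathsf{ZFC}$ in which $\bdd=\mathfrak d=\cov(\NN)=\aleph_1<\non(\M)$, where $\mathfrak d$ is the dominating number \cite[Sections 7.5--7.6]{BJ}.

The proof brings together two earlier ideas. One is Sobota's use of Dvoretzky's theorem in \cite{Sobota2} to find long lists of unit functionals, few of which are large at any given vector. The other is to combine Bartoszy\'nski's characterization of $\non(\M)$ with an unbounded family of functions. Rodrigues \cite{Rodrigues} used this same combination to show that the rearrangement number is $\non(\M)$, and a form of it appears in the identity $\non(\M)=\max\{\bdd,\cov^*(\mathcal{ED}_{\mathrm{fin}})\}$ of Hru\v s\'ak, Meza-Alc\'antara, and Minami \cite{HMM}. The two ideas fit because the number of exceptional functionals in a list can be bounded independently of the length of the list.

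The theorem has a consequence for the separable quotient problem (Corollary~\ref{cor:quotient}):
\begin{itemize}
\item Every infinite-dimensional Banach space with density character $<\non(\M)$ has an infinite-dimensional separable quotient.
\end{itemize}
This was proved with $\bdd$ in place of $\non(\M)$ in \cite{SSR2}.

In a non-separable space it is more informative to look at dense subspaces. For an infinite-dimensional Banach space $X$, put
$$\barr(X)\,=\,\min\set{\dim(Z)}{Z\text{ is a dense barrelled subspace of }X}.$$
Our second main theorem, Theorem~\ref{thm:dense}, turns the inequality of Brian and Stuart into an equality.

\begin{maintheorem}
Let $X$ be an infinite-dimensional Banach space with density character $\kappa$. If $\kappa<\aleph_\w$, or $X$ has a fundamental biorthogonal system, or Shelah's Strong Hypothesis holds, then
$$\barr(X)\,=\,\cf[\kappa]^\w\cdot\non(\M).$$
\end{maintheorem}

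The second alternative covers all reflexive spaces and all the spaces $c_0(\Gamma)$ and $\ell^p(\Gamma)$, $1\le p\le\infty$. So the bound of Brian and Stuart is optimal for every $\kappa$, in $\mathsf{ZFC}$. We do not prove the formula for all Banach spaces in $\mathsf{ZFC}$, although the third alternative shows that a counterexample would require the consistency of large cardinals.

Finally, we consider the least size $\nik$ of an infinite Boolean algebra with the Nikodym property. The known lower bounds are $\bdd$, $\mathfrak s$, and $\cov(\M)$, from \cite{Sobota1}, and $\cov(\NN)$, from \cite{BS}. All four equal $\aleph_1$ in the model mentioned above. In the other direction, Sobota \cite{Sobota1} showed that $\nik\le\lambda$ whenever $\cof(\NN)\le\lambda=\cf[\lambda]^\w$. Section~\ref{sec:nik} improves the bounds on both sides. Writing $\SN$ for the ideal of strong measure zero sets, we prove:
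\begin{itemize}
\item $\nik\ge\non(\M)$.
\item $\nik\le\lambda$ whenever $\max\{\non(\M),\non(\SN)\}\le\lambda=\cf[\lambda]^\w$.
\end{itemize}
For comparison, $\non(\SN)\le\non(\NN)$, while $\max\{\non(\M),\non(\NN)\}$ is at most $\cof(\NN)$ and is consistently smaller. The two new bounds meet, for instance, whenever $\non(\NN)\le\non(\M)<\aleph_\w$.

Scalars may be real or complex, and $X'$ denotes the dual of $X$. We refer to \cite{AK} for Banach space theory and to \cite{BJ} for cardinal characteristics. None of the proofs uses forcing.

\section{The proof of the first main theorem}\label{sec:main}

Let $X$ be a Banach space. Adapting terminology from \cite{BS}, call $Y\sub X$ a \emph{detecting set} if for every sequence $\seq{\by_m}{m\in\w}$ in $X'$ with $\sup_m\norm{\by_m}=\infty$, some $\bx\in Y$ has $\sup_m|\by_m(\bx)|=\infty$. The following is standard.

\begin{observation}\label{obs:detect}
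A set $Y\sub X$ is detecting if and only if $\Span(Y)$ is dense in $X$ and barrelled. Thus, if $X$ is infinite-dimensional, $\barr(X)$ is the least size of a detecting subset of $X$.
\end{observation}
\begin{proof}
Let $Z=\Span(Y)$. If $Z$ is not dense, then some nonzero $\by\in X'$ vanishes on $Z$, and the sequence $\seq{m\by}{m\in\w}$ shows that $Y$ is not detecting. If $Z$ is dense, then restriction identifies $X'$ isometrically with $Z'$. By linearity, a sequence of functionals is bounded at each point of $Y$ if and only if it is bounded at each point of $Z$. So in this case $Y$ is detecting exactly when $Z$ is barrelled.
\end{proof}

Recall that $\bdd$ is the least size of an \emph{unbounded} family $G\sub\w^\w$. This means that for each $f\in\w^\w$, some $g\in G$ satisfies $f(m)<g(m)$ for infinitely many $m$. What we need about $\non(\M)$ is the following result of Bartoszy\'nski.

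\begin{lemma}[{\cite[Lemma 2.4.8]{BJ}}]\label{lem:slalom}
Let $r:\w\to\w\setminus\{0\}$. Suppose $\mathcal S$ is a family of fewer than $\non(\M)$ functions $S$ on $\w$, each satisfying $S(m)\sub\w$ and $|S(m)|\le r(m)$ for all $m$. Then there is an $f\in\w^\w$ such that, for each $S\in\mathcal S$, we have $f(m)\notin S(m)$ for all but finitely many $m$.
\end{lemma}

The next lemma is the estimate from \cite{Sobota2}, with the parameters $k$ and $m$ allowed to vary independently.

\begin{lemma}\label{lem:count}
Let $X$ be an infinite-dimensional Banach space and let $k\in\w$. There are unit functionals $\be^k_i\in X'$, for $i<k$, such that for all $\bx\in X$ and all $m\in\w$,
$$\big|\set{i<k}{m|\be^k_i(\bx)|>\norm{\bx}}\big|\,\le\,4m^2.$$
\end{lemma}
\begin{proof}
Let $H$ be a Hilbert space with orthonormal basis $\seq{v_i}{i<k}$. By Dvoretzky's theorem (see \cite{AK}), there is a linear map $T:H\to X'$ with $\frac12\norm{v}\le\norm{Tv}\le\norm{v}$ for all $v\in H$. Put $\be^k_i=Tv_i/\norm{Tv_i}$. For all scalars $a_i$,
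$$\textstyle \big\|\sum_{i<k}a_i\be^k_i\big\|\,\le\,2\big(\sum_{i<k}|a_i|^2\big)^{1/2}.$$
Taking $a_i=\overline{\be^k_i(\bx)}$ and evaluating at $\bx$ gives $\sum_{i<k}|\be^k_i(\bx)|^2\le4\norm{\bx}^2$. This implies the stated bound.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $X$ be an infinite-dimensional Banach space. If $Y\sub X$ and $|Y|<\non(\M)$, then $Y$ is not detecting.
\end{theorem}
\begin{proof}
We find a sequence $\seq{\by_m}{m\in\w}$ in $X'$ with $\sup_m\norm{\by_m}=\infty$ such that
$$(*)\qquad\text{for each $\bx\in Y$, }\ |\by_m(\bx)|\le\norm{\bx}\ \text{ for all but finitely many $m$.}$$

\emph{Case 1: $|Y|<\bdd$.} This case amounts to the known inequality $\bdd\le\barr$, and we include the short argument. The Josefson--Nissenzweig Theorem \cite[Chapter XII]{Diestel} provides unit functionals $\be_i\in X'$, for $i\in\w$, with $\be_i(\bx)\to0$ for every $\bx\in X$. For $\bx\in Y$, choose $g_\bx\in\w^\w$ so that $m|\be_i(\bx)|\le\norm{\bx}$ whenever $i\ge g_\bx(m)$. As $|Y|<\bdd$, some $f\in\w^\w$ eventually dominates each $g_\bx$. Then $\by_m=m\be_{f(m)}$ has norm $m$, and $(*)$ holds.

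\emph{Case 2: $|Y|\ge\bdd$.} Fix an unbounded family $G\sub\w^\w$ of size $\bdd$, and for every $k$ fix functionals $\be^k_i$ as in Lemma~\ref{lem:count}. For $\bx\in Y$ and $g\in G$, define
$$S_{\bx,g}(m)\,=\,\big\{i<g(m)\,:\,m\big|\be^{g(m)}_i(\bx)\big|>\norm{\bx}\big\}.$$
Then $|S_{\bx,g}(m)|\le4m^2$, however fast $g$ grows. Also $|Y\times G|=|Y|<\non(\M)$. By Lemma~\ref{lem:slalom}, there is a single $f\in\w^\w$ such that, for every $\bx\in Y$ and every $g\in G$, we have $f(m)\notin S_{\bx,g}(m)$ for all but finitely many $m$.

Having fixed $f$, choose $g\in G$ for which $D=\set{m\in\w}{f(m)<g(m)}$ is infinite, and let
$$\by_m\,=\,\begin{cases} m\,\be^{g(m)}_{f(m)}&\text{if }m\in D,\\ 0&\text{if }m\notin D.\end{cases}$$
Since $\norm{\by_m}=m$ for $m\in D$, this sequence is unbounded in norm. If $\bx\in Y$ and $|\by_m(\bx)|>\norm{\bx}$, then $m\in D$ and $f(m)\in S_{\bx,g}(m)$. For each $\bx\in Y$ this happens only finitely often, which proves $(*)$.
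\end{proof}

\begin{theorem}\label{thm:main}
Every infinite-dimensional normed barrelled space has dimension at least $\non(\M)$, and every infinite-dimensional Banach space has a barrelled subspace of dimension exactly $\non(\M)$. In particular, $\barr=\non(\M)$.
\end{theorem}
\begin{proof}
Let $Z$ be an infinite-dimensional normed barrelled space. By Observation~\ref{obs:detect}, a Hamel basis of $Z$ is a detecting subset of the completion of $Z$. So $\dim(Z)\ge\non(\M)$ by Theorem~\ref{thm:lower}.

The matching upper bound is due to Brian and Stuart, and can be seen as follows. Let $X_0$ be a separable infinite-dimensional closed subspace of the given Banach space. Like every Polish space without isolated points, $X_0$ has a non-meager subset $Y$ of size $\non(\M)$. By the category form of the Banach--Steinhaus Theorem, a norm-unbounded sequence in $X_0'$ is bounded at only a meager set of points of $X_0$. Hence $Y$ is detecting in $X_0$, and $\Span(Y)$ is a dense barrelled subspace of $X_0$. Its dimension is at most $\non(\M)$, and therefore equal to $\non(\M)$ by the first paragraph.
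\end{proof}

\begin{corollary}\label{cor:quotient}
If $X$ is an infinite-dimensional Banach space with density character $<\non(\M)$, then $X$ has an infinite-dimensional separable quotient.
\end{corollary}
\begin{proof}
Saxon and Wilansky \cite{SW} proved that a Banach space has an infinite-dimensional separable quotient if and only if it has a dense subspace that is not barrelled. By Theorem~\ref{thm:main}, the span of a dense set of size $<\non(\M)$ is such a subspace.
\end{proof}

Under the Continuum Hypothesis, a Banach space with density character $\aleph_1=\non(\M)$ and no infinite-dimensional separable quotient is constructed in \cite{OpenAI}; see also \cite{Argyros}. So the strict inequality in Corollary~\ref{cor:quotient} cannot be relaxed in $\mathsf{ZFC}$.

Before leaving this section, we explain why we used finite lists of functionals. Brian and Stuart work with a single infinite list, through the following property of a Banach space $X$:
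\begin{itemize}
\item[$(\dagger)$] There are unit functionals $\be_i\in X'$, for $i\in\w$, and some $f\in\w^\w$, such that each unit vector $\bx\in X$ satisfies $|\set{i}{|\be_i(\bx)|>1/m}|<f(m)$ for all but finitely many $m$.
\end{itemize}
They ask whether $(\dagger)$ holds whenever $X'$ has no subspace isomorphic to $\ell^1$, and they expect a negative answer. Tsirelson's space confirms this.

\begin{proposition}
There is an infinite-dimensional reflexive Banach space without property $(\dagger)$.
\end{proposition}
\begin{proof}
Let $T$ be the real Tsirelson space of Figiel and Johnson \cite{FJ}. It is reflexive, and it has a Schauder basis such that $\norm{\sum_{j<k}\bu_j}\ge\frac12\sum_{j<k}\norm{\bu_j}$ whenever $\bu_0,\dots,\bu_{k-1}$ have successive finite supports lying beyond $k$. Let $X=T'$, so that $X'=T$, and suppose $\seq{\be_i}{i\in\w}$ and $f$ witness $(\dagger)$.

For $N\ge1$, let $F_N$ consist of the unit vectors satisfying the inequality in $(\dagger)$ for all $m\ge N$. These sets are closed and cover the unit sphere of $X$. By the Baire Category Theorem, there are $N$, $\bx_0\in F_N$, and $\delta\in(0,1)$ such that $F_N$ contains every unit vector at distance at most $2\delta$ from $\bx_0$. Fix $m\ge N$ with $m>12/\delta$, and let $k=2f(m)$.

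By $(\dagger)$, the sequence $\seq{\be_i}{i\in\w}$ is weakly null in $T$. So there are $i_0<\dots<i_{k-1}$, and unit vectors $\bu_0,\dots,\bu_{k-1}$ with successive finite supports beyond $k$, such that $\norm{\be_{i_j}-\bu_j}\le\frac14$. The functional $\sum_j a_j\bu_j\mapsto\frac12\sum_j a_j$ has norm at most $1$, so it extends to some $\bz\in X$ with $\norm{\bz}\le1$. Then $\be_{i_j}(\bz)\ge\frac14$ for all $j<k$.

Let $c=\norm{\bx_0+\delta\bz}$ and $\bx_1=(\bx_0+\delta\bz)/c$. Since $|c-1|\le\delta$, we have $\norm{\bx_1-\bx_0}\le2\delta$, so $\bx_1\in F_N$. Thus, with fewer than $2f(m)=k$ exceptions, every $i$ satisfies
$$\delta|\be_i(\bz)|\,\le\,c|\be_i(\bx_1)|+|\be_i(\bx_0)|\,\le\,3/m\,<\,\delta/4.$$
This contradicts the choice of $\bz$.
\end{proof}

\section{Dense subspaces of non-separable spaces}\label{sec:dense}

In this section we compute $\barr(X)$. Theorem~\ref{thm:lower} shows that the factor $\non(\M)$ in the bound of Brian and Stuart is always needed, so it remains to account for $\cf[\kappa]^\w$. This part of the argument runs parallel to work of G\l odkowski and Koszmider \cite{GK} on a different cardinal, the least size of a subset of $X$ not covered by countably many hyperplanes. For non-separable $X$, they show that their cardinal lies between $\kappa$ and $\cf[\kappa]^\w$, exceeds $\kappa$ if $\cf(\kappa)=\w$, and equals $\cf[\kappa]^\w$ if $X$ has a fundamental biorthogonal system.

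For an infinite cardinal $\kappa$, call a family of countable subsets of $\kappa$ \emph{cofinal} if each countable subset of $\kappa$ is contained in one of its members. The least size of such a family is $\cf[\kappa]^\w$. We use the following standard facts, which are reviewed in \cite[Section 3]{BS}.
\begin{itemize}
\item[$\circ$] $\cf[\aleph_0]^\w=1$, and $\cf[\aleph_n]^\w=\aleph_n$ for $1\le n<\w$.
\item[$\circ$] Under Shelah's Strong Hypothesis ($\mathsf{SSH}$), an uncountable $\kappa$ has $\cf[\kappa]^\w=\kappa$ if $\cf(\kappa)>\w$, and $\cf[\kappa]^\w=\kappa^+$ if $\cf(\kappa)=\w$.
\end{itemize}
We begin with a short proof of the upper bound, in the form we need.

\begin{lemma}[Brian and Stuart]\label{lem:upper}
If $X$ is an infinite-dimensional Banach space with density character $\kappa$, then $\barr(X)\le\cf[\kappa]^\w\cdot\non(\M)$.
\end{lemma}
\begin{proof}
Fix a dense set $\set{\bx_\alpha}{\alpha<\kappa}$ of nonzero vectors and a cofinal family $\mathcal C$ of size $\cf[\kappa]^\w$, with $\emptyset\notin\mathcal C$. For $C\in\mathcal C$, let $X_C$ be the closed span of $\set{\bx_\alpha}{\alpha\in C}$, and let $Y_C$ be a non-meager subset of the space $X_C$ with size $\non(\M)$.

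Given a norm-unbounded sequence $\seq{\by_m}{m\in\w}$ in $X'$, choose $\alpha_m$ with $|\by_m(\bx_{\alpha_m})|\ge\frac12\norm{\by_m}\norm{\bx_{\alpha_m}}$, and then choose $C\in\mathcal C$ containing every $\alpha_m$. The restrictions of the $\by_m$ to $X_C$ are unbounded in norm. By the Banach--Steinhaus Theorem, they are unbounded at some point of $Y_C$. Hence $\bigcup_{C\in\mathcal C}Y_C$ is detecting.
\end{proof}

\begin{lemma}\label{lem:density}
If $X$ has uncountable density character $\kappa$, then $\barr(X)\ge\kappa$. If moreover $\cf(\kappa)=\w$, then $\barr(X)\ge\kappa^+$.
\end{lemma}
\begin{proof}
No set of size $<\kappa$ has dense span, which gives the first assertion. Now suppose $\cf(\kappa)=\w$ and $Y\sub X$ has size $\kappa$. Write $Y$ as an increasing union $\bigcup_mY_m$ with $|Y_m|<\kappa$. By the Hahn--Banach Theorem, there is a $\by_m\in X'$ of norm $m$ vanishing on $Y_m$. At each point of $Y$, the values of this sequence are eventually $0$. So $Y$ is not detecting.
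\end{proof}

To reach $\cf[\kappa]^\w$ without assumptions on cardinal arithmetic, we use the familiar device of coding a sequence by its initial segments.

\begin{lemma}\label{lem:hitting}
Let $\kappa$ be uncountable, let $I$ be a set of size $\kappa$, and let $\mathcal H$ be a family of fewer than $\cf[\kappa]^\w$ countable subsets of $I$. Then some infinite subset of $I$ has finite intersection with every member of $\mathcal H$.
\end{lemma}
\begin{proof}
We may take $I$ to be the set of finite sequences from $\kappa$. For $H\in\mathcal H$, let $\widehat H\sub\kappa$ be the union of the ranges of the members of $H$. The sets $\widehat H$ are countable, and there are too few of them to form a cofinal family. So there is an $f:\w\to\kappa$ whose range lies in no $\widehat H$. If some $H\in\mathcal H$ contained $f\rest n$ for infinitely many $n$, then $\widehat H$ would contain the range of $f$. Thus $\set{f\rest n}{n\in\w}$ is as required.
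\end{proof}

A \emph{fundamental biorthogonal system} for $X$ is a family of pairs $(\bx_i,\be_i)\in X\times X'$, for $i\in I$, such that $\be_i(\bx_j)=\delta_{ij}$ and the $\bx_i$ have dense span. Reflexive spaces, weakly Lindel\"of determined spaces, $c_0(\Gamma)$, and $\ell^p(\Gamma)$ for $1\le p\le\infty$ all have such systems; see the introduction of \cite{GK}.

\begin{lemma}\label{lem:biorth}
If $X$ has uncountable density character $\kappa$ and has a fundamental biorthogonal system, then $\barr(X)\ge\cf[\kappa]^\w$.
\end{lemma}
\begin{proof}
Let $\seq{(\bx_i,\be_i)}{i\in I}$ be such a system. Since the $\bx_i$ have dense span, $I$ has a subset $I_0$ of size $\kappa$. Each $\bx\in X$ lies in the closed span of countably many $\bx_i$, so $H_\bx=\set{i\in I_0}{\be_i(\bx)\ne0}$ is countable.

Suppose $Y\sub X$ and $|Y|<\cf[\kappa]^\w$. By Lemma~\ref{lem:hitting}, there are distinct $i_0,i_1,\dots\in I_0$ such that each $H_\bx$ with $\bx\in Y$ contains only finitely many of them. The functionals $\by_m=m\be_{i_m}/\norm{\be_{i_m}}$ are unbounded in norm, but their values at each point of $Y$ are eventually $0$. So $Y$ is not detecting.
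\end{proof}

\begin{theorem}\label{thm:dense}
Let $X$ be an infinite-dimensional Banach space with density character $\kappa$. Then
$$\kappa\cdot\non(\M)\,\le\,\barr(X)\,\le\,\cf[\kappa]^\w\cdot\non(\M).$$
The second inequality is an equality if $\kappa<\aleph_\w$, or if $X$ has a fundamental biorthogonal system, or if $\mathsf{SSH}$ holds.
\end{theorem}
\begin{proof}
The inequalities follow from Theorem~\ref{thm:lower} and Lemmas~\ref{lem:upper} and \ref{lem:density}. For the equality, it is enough to check that $\barr(X)\ge\cf[\kappa]^\w$. This is trivial if $\kappa=\aleph_0$, so let $\kappa$ be uncountable. If $\kappa<\aleph_\w$ or $\mathsf{SSH}$ holds, use Lemma~\ref{lem:density} and the values of $\cf[\kappa]^\w$ listed above. If $X$ has a fundamental biorthogonal system, use Lemma~\ref{lem:biorth}.
\end{proof}

Brian and Stuart obtain statement (1) below by forcing. We can now say exactly when it holds.

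\begin{corollary}
The following are equivalent:
\begin{enumerate}
\item Every Banach space with density character $<\continuum$ has a dense barrelled subspace of dimension $<\continuum$.
\item $\non(\M)<\continuum$, and $\cf[\kappa]^\w<\continuum$ for every infinite $\kappa<\continuum$.
\end{enumerate}
\end{corollary}
\begin{proof}
Lemma~\ref{lem:upper} shows that (2) implies (1). For the converse, apply Theorem~\ref{thm:dense} to $\ell^2(\kappa)$ for each infinite $\kappa<\continuum$.
\end{proof}

\section{How small can a Nikodym algebra be?}\label{sec:nik}

A \emph{measure} on a Boolean algebra $\A$ is a finitely additive scalar-valued function $\mu$ on $\A$ whose variation $|\mu|$ is finite. Its norm is $\norm{\mu}=|\mu|(1)$, and $\norm{\mu}\le4\sup_{a\in\A}|\mu(a)|$. A sequence $\seq{\mu_n}{n\in\w}$ of measures is \emph{elementwise bounded} if $\sup_n|\mu_n(a)|<\infty$ for each $a\in\A$. The algebra has the \emph{Nikodym property} if all such sequences are bounded in norm.

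\begin{theorem}\label{thm:niklower}
$\nik\ge\non(\M)$.
\end{theorem}
\begin{proof}
Let $\A$ be an infinite algebra with the Nikodym property, identified with the algebra of clopen subsets of its Stone space $K$. Each $\by\in C(K)'$ induces a measure $a\mapsto\by(\chi_a)$ of the same norm. So $\set{\chi_a}{a\in\A}$ is a detecting subset of $C(K)$, as observed in \cite{Sch}. Now apply Theorem~\ref{thm:lower}.
\end{proof}

We turn to the upper bound. Write $2^l$ for the set of binary sequences of length $l$. A set $E\sub2^\w$ has \emph{strong measure zero} if for every sequence $\seq{l_m}{m\in\w}$ in $\w$, there are $\sigma_m\in2^{l_m}$ such that each member of $E$ extends some $\sigma_m$. The least size of a set without this property is $\non(\SN)$. Sets of strong measure zero are null, so $\non(\SN)\le\non(\NN)$. For the rest of the paper, let
$$\theta\,=\,\max\{\non(\M),\non(\SN)\}.$$

The outline of our construction follows Sobota \cite{Sobota1}. We repeatedly adjoin unions of disjoint sequences taken from countable subalgebras, and we run a gliding hump argument near an ultrafilter at which the measures concentrate. The new point is that $\theta$ unions suffice for each countable subalgebra. A non-meager set is used to guess humps infinitely often, and a set that is not of strong measure zero is used to keep the wrong guesses small. This resembles the theorem of Sobota and Zdomskyy \cite{SZ} that ground model $\sigma$-complete algebras keep the Nikodym property after a proper forcing that has the Laver property and keeps the ground model reals non-meager.

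\begin{lemma}\label{lem:unions}
For every countable subalgebra $\B$ of $\mathcal P(\w)$, there is a family $U(\B)\sub\mathcal P(\w)$ of size at most $\theta$ with the following property. If $\A$ is a subalgebra of $\mathcal P(\w)$ containing $\B\cup U(\B)$, and $\seq{\mu_n}{n\in\w}$ is an elementwise bounded sequence of measures on $\A$, then
$$\sup\set{|\mu_n(a)|}{n\in\w,\ a\in\B}\,<\,\infty.$$
\end{lemma}
\begin{proof}
Fix $W\sub2^\w$ of size $\aleph_1$. Fix also $E\sub2^\w$ of size $\non(\SN)$ and a sequence $\seq{l_m}{m\in\w}$ witnessing that $E$ does not have strong measure zero. Thus, for any choice of $\sigma_m\in2^{l_m}$, some member of $E$ extends none of the $\sigma_m$.

Given positive integers $h_0,h_1,\dots$, let $J_0,J_1,\dots$ be the partition of $\w$ into consecutive intervals with $|J_k|=h_k$, and let $L_k=\max\set{l_m}{m\in J_k}$. Note that $L_k$ depends only on $h_0,\dots,h_k$. Set $h_0=2$. A \emph{scheme} is an infinite sequence of moves, in which move $k\in\w$ consists of
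\begin{itemize}
\item[$\circ$] pairwise disjoint, possibly empty, sets $a^k_{\tau,s}\in\B$, indexed by $(\tau,s)\in2^{L_k}\times2^k$;
\item[$\circ$] an integer $h_{k+1}\ge2h_k$.
\end{itemize}
After any finite number of moves, the set of possible next moves is countably infinite. So the space of schemes, with basic open sets given by initial segments, is homeomorphic to $\w^\w$. Fix a non-meager set $P$ of schemes with $|P|=\non(\M)$.

Given a scheme $p$ and some $x\in E$, define for $k\in\w$ and $s\in2^k$
$$\textstyle d_k\,=\,\bigcup_{s'\in2^k}a^k_{x\rest L_k,\,s'}\qquad\text{and}\qquad c_s\,=\,a^k_{x\rest L_k,\,s}\setminus\bigcup_{j<k}d_j.$$
The sets $c_s$, for $s\in2^{<\w}$, are pairwise disjoint members of $\B$. For $w\in W$ let $u(p,x,w)=\bigcup_{k\in\w}c_{w\rest k}$, and put
$$U(\B)\,=\,\set{u(p,x,w)}{p\in P,\ x\in E,\ w\in W}.$$
This family has size at most $\theta$.

Now let $\A$ and $\seq{\mu_n}{n\in\w}$ be as in the statement. Write $\beta(a)=\sup_n|\mu_n(a)|$, which is finite for each $a\in\A$. Suppose, toward a contradiction, that $\beta$ is unbounded on $\B$.

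Since $\beta$ is subadditive on disjoint sets, the sets $b\in\B$ such that $\beta$ is bounded on $\set{a\in\B}{a\sub b}$ form a proper ideal of $\B$. Let $t$ be an ultrafilter on $\B$ disjoint from this ideal. Then:
\begin{itemize}
\item[$(**)$] For each $e\in t$ and $R\ge0$, there is an $a\in\B\setminus t$ with $a\sub e$ and $\beta(a)>R$.
\end{itemize}
Indeed, choose $b\in\B$ with $b\sub e$ and $\beta(b)>R+\beta(e)$. Then $\beta(e\setminus b)>R$ as well, and one of $b$ and $e\setminus b$ is not in $t$.

Fix numbers $\gamma_n>0$ with $\sum_n\gamma_n\norm{\mu_n}\le\frac12$. Given a scheme, let $\B_k$ be the finite subalgebra of $\B$ generated by the sets appearing in the moves before move $k$. Let $e_k$ be the atom of $\B_k$ that belongs to $t$, and let $R_k=k+\max\set{\beta(a)}{a\in\B_k}$. Say that $k$ is \emph{good} for the scheme if for every $(\tau,s)\in2^{L_k}\times2^k$, we have $a^k_{\tau,s}\sub e_k$ and there is an $n$ with
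$$|\mu_n(a^k_{\tau,s})|>R_k\qquad\text{and}\qquad\gamma_nh_{k+1}\ge2.$$

\begin{claim}
The schemes with infinitely many good $k$ form a co-meager set.
\end{claim}

\noindent\emph{Proof of the claim:}
Whether $k$ is good depends only on moves $0,\dots,k$. So for each $N$, the schemes with a good $k\ge N$ form an open set. To see that this set is dense, it suffices to show that after any moves $0,\dots,k-1$, move $k$ can be chosen to make $k$ good.

The earlier moves determine $L_k$, $e_k$, and $R_k$. Choose the finitely many sets $a^k_{\tau,s}$ one at a time by $(**)$, taking $R=R_k$ and taking $e$ to be $e_k$ minus the sets already chosen in this move. This $e$ is in $t$, because none of the chosen sets is. For each $(\tau,s)$, pick $n$ with $|\mu_n(a^k_{\tau,s})|>R_k$. Finally, take $h_{k+1}\ge2h_k$ so large that $\gamma_nh_{k+1}\ge2$ for each of these finitely many $n$.
\hfill$\dashv$

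\medskip

By the claim, we may fix $p\in P$ with infinitely many good $k$. We next choose $x\in E$. For $a\in\B$, let
$$\textstyle\nu(a)\,=\,\frac12\delta_t(a)+\sum_n\gamma_n|\mu_n|(a),$$
where $\delta_t$ is the characteristic function of $t$ and the variations are computed in $\A$. This is a nonnegative measure on $\B$ of total mass at most $1$. Hence, by disjointness, the set
$$\textstyle S_k\,=\,\big\{\tau\in2^{L_k}\,:\,\nu\big(\bigcup_{s\in2^k}a^k_{\tau,s}\big)\ge1/h_k\big\}$$
has at most $h_k=|J_k|$ members. We can therefore choose $\sigma_m\in2^{l_m}$, for $m\in J_k$, so that each $\tau\in S_k$ extends one of them. Do this for every $k$, and fix $x\in E$ extending no $\sigma_m$. Then $x\rest L_k\notin S_k$ for all $k$.

Define $d_k$ and $c_s$ from this $p$ and $x$. For all $k$ we have $\nu(d_k)<1/h_k\le\frac12$, and consequently
\begin{equation}\label{eq:small}
d_k\notin t\qquad\text{and}\qquad|\mu_n|(d_k)\le\frac1{\gamma_nh_k}\ \text{ for all }n.
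\end{equation}
If $j<k$, then $d_j\in\B_k\setminus t$, so $d_j$ is disjoint from $e_k$. It follows that
\begin{equation}\label{eq:good}
c_s=a^k_{x\rest L_k,\,s}\qquad\text{whenever $k$ is good and $s\in2^k$.}
\end{equation}

It remains to choose $w\in W$, which we do by the usual almost disjointness argument. For $w\in W$ and $k\in\w$, let $u^k_w=\bigcup_{j\ge k}c_{w\rest j}$. This set is in $\A$, since it is $u(p,x,w)$ minus a member of $\B$. Let $\rho_n(w)$ be the limit of the nonincreasing sequence $\seq{|\mu_n|(u^k_w)}{k\in\w}$. If $w_1,\dots,w_r\in W$ are distinct, then $u^k_{w_1},\dots,u^k_{w_r}$ are pairwise disjoint for large $k$, so $\sum_{i=1}^r\rho_n(w_i)\le\norm{\mu_n}$. Thus each $\rho_n$ is nonzero at only countably many points. As $W$ is uncountable, we may fix $w\in W$ with $\rho_n(w)=0$ for all $n$.

Let $u=u(p,x,w)$, and let $k$ be good. By \eqref{eq:good}, there is an $n$ with $|\mu_n(c_{w\rest k})|>R_k$ and $\gamma_nh_{k+1}\ge2$. Using $\rho_n(w)=0$, then \eqref{eq:small}, and then $h_{j+1}\ge2h_j$, we get
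$$|\mu_n|(u_w^{k+1})\,=\,\sum_{j>k}|\mu_n|(c_{w\rest j})\,\le\,\sum_{j>k}\frac1{\gamma_nh_j}\,\le\,\frac2{\gamma_nh_{k+1}}\,\le\,1.$$
The set $v=\bigcup_{j<k}c_{w\rest j}$ is in $\B_k$, so $|\mu_n(v)|\le R_k-k$. Since $u$ is the disjoint union of $v$, $c_{w\rest k}$, and $u^{k+1}_w$,
$$\beta(u)\,\ge\,|\mu_n(u)|\,>\,R_k-(R_k-k)-1\,=\,k-1.$$
This holds for infinitely many $k$. But $u\in\A$, so $\beta(u)$ is finite, a contradiction.
\end{proof}

\begin{theorem}\label{thm:nikupper}
If $\theta\le\lambda=\cf[\lambda]^\w$, then $\mathcal P(\w)$ has an infinite subalgebra of size at most $\lambda$ with the Nikodym property.
\end{theorem}
\begin{proof}
We build an increasing chain $\seq{\A_\xi}{\xi\le\w_1}$ of subalgebras of $\mathcal P(\w)$, each of size at most $\lambda$. Let $\A_0$ consist of the finite and cofinite sets, and take unions at limit stages. Given $\A_\xi$, use $\cf[\lambda]^\w=\lambda$ to choose a family $\mathcal C_\xi$ of at most $\lambda$ countable subalgebras of $\A_\xi$ such that each countable subset of $\A_\xi$ lies in one of them. Let $\A_{\xi+1}$ be generated by $\A_\xi$ together with $\bigcup\set{U(\B)}{\B\in\mathcal C_\xi}$.

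Let $\A=\A_{\w_1}$, and suppose $\seq{\mu_n}{n\in\w}$ is an elementwise bounded sequence of measures on $\A$. Choose $a_n\in\A$ with $\norm{\mu_n}\le5|\mu_n(a_n)|$. All the $a_n$ lie in a single $\A_\xi$ with $\xi<\w_1$, and hence in a single $\B\in\mathcal C_\xi$. Since $\B\cup U(\B)\sub\A$, Lemma~\ref{lem:unions} gives $\sup_n|\mu_n(a_n)|<\infty$. Therefore $\sup_n\norm{\mu_n}<\infty$.
\end{proof}

\begin{corollary}
Suppose that $\theta<\aleph_\w$ or that $\mathsf{SSH}$ holds. Then
$$\max\{\non(\M),\cov(\M)\}\,\le\,\nik\,\le\,\max\{\non(\M),\non(\SN)\}.$$
If in addition $\non(\SN)\le\non(\M)$, then $\nik=\barr=\non(\M)$.
\end{corollary}
\begin{proof}
The first inequality combines Theorem~\ref{thm:niklower} with Sobota's bound $\cov(\M)\le\nik$ from \cite{Sobota1}. Since $\M$ and $\SN$ are $\sigma$-ideals, $\theta$ has uncountable cofinality. So either hypothesis gives $\cf[\theta]^\w=\theta$, and Theorem~\ref{thm:nikupper} applies with $\lambda=\theta$. The last assertion now follows from Theorem~\ref{thm:main}.
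\end{proof}

Two gaps remain, and we close by recording them. The first is the analogue for barrelled subspaces of a question in \cite{GK}. By Theorem~\ref{thm:dense}, a counterexample would have density character at least $\aleph_\w$ and no fundamental biorthogonal system, and could exist only if $\mathsf{SSH}$ fails.

\begin{question}
Does $\mathsf{ZFC}$ prove that $\barr(X)=\cf[\kappa]^\w\cdot\non(\M)$ for every infinite-dimensional Banach space $X$ with density character $\kappa$?
\end{question}

\begin{question}
Is $\nik$ always equal to $\max\{\non(\M),\cov(\M)\}$, or always equal to $\max\{\non(\M),\non(\SN)\}$?
\end{question}

\end{document}
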